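\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Gr}{Gr^{(2)}}
\newcommand{\Gre}{\Gamma_{\mathrm{real}}}
\newcommand{\Ginf}{\Gamma_{\mathrm{real}}^{\infty}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\spec}{\operatorname{sp}}

\begin{document}

\title{A short construction of Kotani's KdV flow\\
{\large -Non-vanishing of tau-function via minimum principle-}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kotani constructed the KdV flow on the potentials which are reflectionless at
high energy and whose spectra are bounded below, and he expressed its
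tau-function by Weyl functions. We give short proofs of these results. The flow
is obtained from one application of the minimum principle to a quadratic form
of the Weyl matrix. This yields both the non-vanishing of the tau-function and
the Herglotz property of the evolved $m$-function, without Darboux
transformations or approximation by rational functions.
\end{abstract}

\section{Introduction}

It has been known since \cite{ggkm} that the KdV equation
\[
\partial_t q=6q\,\partial_x q-\partial_x^3q
\]
preserves the spectrum of $L_q=-\partial_x^2+q$. Sato \cite{s} viewed the
equation as part of a group action on a Grassmann manifold, and Segal--Wilson
\cite{sw} realized this action on the Hardy spaces of a circle. The resulting
solutions have poles at the zeros of the tau-function, so the main obstacle to a
global real flow is to exclude such zeros. Johnson \cite{j} connected this
theory with Weyl functions, and Marchenko \cite{m2} solved the equation for
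limits of reflectionless potentials by another method. Kotani \cite{k}, revising
his earlier paper \cite{k0}, constructed the flow of the whole hierarchy on the
class $\Q_\infty$ defined below. The aim of this note is a simpler proof of that
construction, which is Theorem \ref{t2}. The other two theorems of \cite{k} are
proved as well.

We first recall the setting. For $s>0$ let $H=L^2(\partial\D_s)$. Let $H_+$,
$H_-$ be the closed spans of $\{z^n\}_{n\ge0}$, $\{z^n\}_{n<0}$, with orthogonal
projections $\p_\pm$. Denote by $\Gr$ the set of closed subspaces $W\subset H$
such that $z^2W\subset W$ and $\p_+:W\to H_+$ is bijective. Such a $W$ is the
graph of a bounded operator $A_W:H_+\to H_-$. Let $\Gamma$ be the group of all
$g=e^h$ with $h$ holomorphic near the closure of $\D_s$. The \emph{tau-function}
is
\[
\tau_W(g)=\det\left(I+R_W(g)\right),\qquad R_W(g)=g^{-1}\p_+gA_W .
\]
Put $\overline f(z)=\overline{f(\overline z)}$. A function or a subspace is
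called \emph{real} if this operation leaves it invariant. Let $\Gre$ and
$\Gr_{\mathrm{real}}$ consist of the real elements of $\Gamma$ and $\Gr$, and set
\[
\Gr_+=\{W\in\Gr_{\mathrm{real}};\ \tau_W(g)\ge0\text{ for all }g\in\Gre\}.
\]

\begin{theorem}\label{t1}
$\Gr_+=\{W\in\Gr_{\mathrm{real}};\ gW\in\Gr\text{ for all }g\in\Gre\}$.
\end{theorem}

Let $q\in L^1_{loc}(\R)$ be real valued, with $\pm\infty$ of limit point type.
For non-real $E$ let $f_\pm\in L^2(\R_\pm)$ be non-trivial solutions of
$L_qf=Ef$. The \emph{Weyl functions} are $m_\pm(E)=\pm f_\pm'(0)/f_\pm(0)$, and
they map $\C_+$ into $\C_+$. One calls $q$ \emph{reflectionless} on an interval
if
\begin{equation}\label{refl}
m_+(\xi+i0)=-m_-(\xi-i0)
\end{equation}
holds for a.e.\ $\xi$ in it. Let $\Q_r$ be the set of $q$ which are
reflectionless on $(r^2,\infty)$ and satisfy $\spec L_q\subset[-r^2,\infty)$, and
set
\[
\Q_\infty=\bigcup_{r>0}\Q_r,\qquad
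\Ginf=\{e^h;\ h\text{ is a real entire function}\}.
\]
The \emph{$m$-function} of $q\in\Q_r$ is
\begin{equation}\label{m}
m(z)=\begin{cases}-m_+(-z^2)&\text{if }\Re z>0,\\
\phantom{-}m_-(-z^2)&\text{if }\Re z<0.\end{cases}
\end{equation}
For $s>r$ the space
\[
W_m=\{\varphi(z^2)+\psi(z^2)m(z);\ \varphi,\psi\in H_+(\partial\D_{s^2})\}
\]
belongs to $\Gr_{\mathrm{real}}$ (Lemma \ref{lW}). With $e_x(z)=e^{xz}$ define
\[
(K(g)q)(x)=-2\partial_x^2\log\tau_{W_m}(ge_x).
\]

\begin{theorem}\label{t2}
For $q\in\Q_r$ and $g\in\Ginf$ one has $\tau_{W_m}(g)>0$, and $K(g)q$ is an
element of $\Q_r$ independent of $s$. The maps $K(g)$ form a flow on
$\Q_\infty$, that is, $K(1)=\mathrm{id}$ and $K(g_1g_2)=K(g_1)K(g_2)$. Moreover
$(K(e^{tz})q)(x)=q(x+t)$, and $(K(e^{-4tz^3})q)(x)$ solves the KdV equation on
$\R^2$.
\end{theorem}

For the last theorem write $f(z)=f_e(z^2)+zf_o(z^2)$ and $\widehat g=1/g$. Given
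$q\in\Q_\infty$, take $\lambda_0<0<\lambda_1$ such that
\begin{equation}\label{lam}
\spec L_q\subset[\lambda_0,\infty),\qquad q\text{ is reflectionless on }(\lambda_1,\infty),
\end{equation}
and put $J=[-\lambda_1,-\lambda_0]$. Let $C$, $C'$ be smooth simple closed curves
going counterclockwise around $J$, with $C$ inside $C'$. Let
$\widetilde m=m-\delta$, where $\delta_e$, $\delta_o$ are holomorphic on a simply
connected domain containing $C'$. Set
\begin{align*}
M_g(\mu,\lambda)&=\frac{\widehat g_o(\mu)(g\widetilde m)_e(\lambda)
+\widehat g_e(\mu)(g\widetilde m)_o(\lambda)}{\lambda-\mu},\\
N_g(\mu,\lambda)&=\frac1{2\pi i}\int_{C'}
\frac{M_g(\lambda',\lambda)}{(\lambda'-\mu)\,m_o(\lambda')}\,d\lambda',\\
(N_m(g)f)(\mu)&=\frac1{2\pi i}\int_CN_g(\mu,\lambda)f(\lambda)\,d\lambda
\qquad(f\in L^2(C)).
\end{align*}

\begin{theorem}\label{t3}
For $q\in\Q_\infty$ and $g\in\Ginf$ the operator $N_m(g)$ is of trace class, and
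$\tau_{W_m}(g)=\det(I+N_m(g))$.
\end{theorem}

The proof of Theorem \ref{t2} in \cite{k} computes the action of the factors
$(1-z/\zeta)^{-1}$ on $m$-functions, and shows that conjugate pairs of them
preserve the Herglotz property. It then reaches general $g$ by approximation,
and recovers strict positivity from Theorem \ref{t1}. It also needs
characteristic matrices, a factorization of $\tau_W$ and a normal family
argument. The later papers \cite{k2}, \cite{kxz}, \cite{kkz} on the KdV and Toda
flows treat much wider classes of data, which we do not consider. They still
pass through rational factors.

Here these steps are replaced by one observation. \emph{If $u\in gW_m$ is real,
non-zero and $O(z)$ at infinity, then}
\[
-\frac{u(z)u(-z)}{m(z)-m(-z)}
\]
\emph{is a Herglotz function of $z^2$.} Such a function cannot be $O(z^{-3})$,
which gives $\tau_{W_m}(g)\ne0$. It has no zeros in $\C_+$ either, and this
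identifies the Weyl functions of $K(g)q$. Theorem \ref{t1} is not needed for
Theorem \ref{t2}.

This observation and its use in \S4 are the contribution of the note. The general
plan of killing the kernel of a Fredholm operator by positivity is that of the
vanishing lemmas for Riemann--Hilbert problems (\cite{z}, \cite{d}). The
Herglotz property of the diagonal entries of the Weyl matrix was applied to KdV
with step-like data by Rybkin \cite{ry}. The action of integrable flows on Weyl
functions through entire matrices is studied by Remling \cite{re}. Lemmas
\ref{ltau} and \ref{lBA} go back to \cite{sw}, and \S3 is known (\cite{k},
\cite{hmr}). Our proofs of Theorems \ref{t1} and \ref{t3} are condensed forms of
Kotani's arguments.

All of these are proved below. Apart from textbook facts on Fredholm
determinants, Herglotz functions and Weyl theory, we quote only two classical
results. They hold for real locally integrable potentials of limit point type.
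\begin{itemize}
\item[(A)] (Atkinson \cite{a}) $m_+(E)=-\sqrt{-E}+o(1)$ as $E\to\infty$ along
$i\R_+$.
\item[(B)] (Borg--Marchenko, see \cite{m1}, \cite{b}) $m_\pm$ determines $q$
a.e.\ on $\R_\pm$.
\end{itemize}

Our notation is $\D_s=\{|z|<s\}$, $\C_\pm=\{\pm\Im z>0\}$ and
$\R_\pm=\{\pm x>0\}$. Powers are principal branches, and a prime on a function of
$x$ means $\partial_x$. Elements of $H_-$ are regarded as holomorphic functions
on $\{|z|>s\}$ vanishing at $\infty$.

\section{Group action and $\tau$-function}

The operator $\p_+z^n:H_-\to H_+$ has rank $n$ and norm at most $s^n$. Hence for
$g=\sum g_nz^n$ the trace norm of $\p_+g$ on $H_-$ is at most $\sum ns^n|g_n|$.
Thus $\tau_W(g)$ is well defined, continuous under uniform convergence of $g$
near the closed disc, and analytic in parameters. It does not change if $g$ is
multiplied by a constant, and it is real when $W$ and $g$ are real.

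\begin{lemma}\label{ltau}
Let $W\in\Gr$ and $g\in\Gamma$. The conditions $\tau_W(g)\neq0$,
$gW\cap H_-=\{0\}$ and $gW\in\Gr$ are equivalent. If they hold, then
\begin{equation}\label{coc}
\tau_W(kg)=\tau_W(g)\tau_{gW}(k)\qquad\text{for }k\in\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
Up to isomorphisms, $U_W(g)=I+R_W(g)=g^{-1}\p_+g(I+A_W)$ is the map
$\p_+:gW\to H_+$. So the equivalence is the Fredholm alternative. If $gW\in\Gr$,
then $g(I+A_W)=(I+A_{gW})gU_W(g)$. Hence $U_W(kg)=g^{-1}U_{gW}(k)g\,U_W(g)$,
which gives (\ref{coc}).
\end{proof}

If $gW\in\Gr$, then $gW$ has exactly one element in $1+H_-$, which we call its
\emph{normalized element}. It equals $g(I+A_W)U_W(g)^{-1}g^{-1}$, so it depends
analytically on parameters in $g$. It is real if $gW$ is real.

\begin{lemma}\label{lBA}
Suppose $e_xW\in\Gr$ for all $x\in\R$, and let $u(x,z)=1+a(x)z^{-1}+\cdots$ be the
normalized element of $e_xW$.
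\begin{itemize}
\item[(i)] The function $q_W(x)=-2\partial_x^2\log\tau_W(e_x)$ equals $-2a'(x)$.
Moreover $zu-u'\in e_xW$, and $f=e^{-xz}u$ satisfies $f''=(q_W+z^2)f$.
\item[(ii)] If $e^{xz-4tz^3}W\in\Gr$ for all $x,t\in\R$, then
$q(x,t)=q_{e^{-4tz^3}W}(x)$ solves the KdV equation.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (\ref{coc}), $\partial_x\log\tau_W(e_x)=\operatorname{tr}(\p_+zA_{e_xW})$.
This operator has rank at most one, with the constants containing its range, and
it maps $1$ to $a$. So $q_W=-2a'$. Since $f$, $f'$, $f''$ and $z^2f$ lie in $W$,
the space $e_xW$ contains $-e^{xz}f'=zu-u'$ and
\[
e^{xz}\left(f''-(q_W+z^2)f\right)=u''-2zu'+2a'u .
\]
The last function is also in $H_-$, so it is $0$.

(ii) Now let $u$ be the normalized element of $e^{xz-4tz^3}W$, and put
$f=e^{-xz+4tz^3}u\in W$. Using $2zu'=u''-qu$ twice, we get
\[
e^{xz-4tz^3}\left(\partial_tf+(4z^2-2q)f'+q'f\right)=\partial_tu+u'''-3qu'.
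\]
The left side is in $e^{xz-4tz^3}W$ and the right side is in $H_-$, so both
vanish. The coefficient of $z^{-1}$ gives $\partial_ta+a'''-3qa'=0$. Applying
$-2\partial_x$ gives the KdV equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We may normalize $g\in\Gre$ by $g(0)=1$, so that $g=e^h$ with $h$ real. If $W$
belongs to the right side, then $\tau_W(e^{th})$ is real, continuous and non-zero
for $0\le t\le1$, and equals $1$ at $t=0$. Hence $\tau_W(g)>0$.

For the converse let $V\in\Gr_+$, and for $\zeta\in\C_+$ with $|\zeta|>s$ put
$k_\zeta(z)=(1-z/\zeta)^{-1}(1-z/\overline\zeta)^{-1}$. We claim that
$\tau_V(k_\zeta)>0$. For $f\in H_-$ let $\ell$ be the polynomial of degree $\le1$
which agrees with $f$ at $\zeta$ and $\overline\zeta$. Then
$k_\zeta(f-\ell)\in H_-$, so $k_\zeta^{-1}\p_+k_\zeta f=\ell$. The determinant can
therefore be computed on the span of $1$ and $z$. With $w_j=z^j+A_Vz^j$ the result
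is
\[
\tau_V(k_\zeta)=
\frac{w_1(\zeta)w_0(\overline\zeta)-w_0(\zeta)w_1(\overline\zeta)}{\zeta-\overline\zeta}
=\frac{\Im\bigl(w_1(\zeta)\overline{w_0(\zeta)}\bigr)}{\Im\zeta}.
\]
This is non-negative. By the open mapping theorem, the non-constant meromorphic
function $w_1/w_0$ maps $\C_+\cap\{|\zeta|>s\}$ into $\C_+$. It remains to see
that $w_0(\zeta)\ne0$. Otherwise $w_1(\zeta)=0$ as well. Since $z^2w_j-w_{j+2}$ is
a linear combination of $w_0$ and $w_1$, all $w_j(\zeta)$ would vanish. This
contradicts $w_j(\zeta)=\zeta^j+O(s^j)$, and the claim follows.

Now let $W\in\Gr_+$. Put $p=P^2+\varepsilon$, where $P$ is a Taylor polynomial of
$e^{-h/2}$ of high degree and $\varepsilon>0$ is small. Then $p\in\Gre$, and
$\tau_W(gp)>0$ by continuity. By (\ref{coc}), $gpW\in\Gr_+$. As $p$ has no real
zeros, $1/p$ is a constant times a finite product of functions $k_\zeta$.
Multiplying by them one at a time, and using the claim and (\ref{coc}), we get
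$\tau_W(g)>0$. Hence $gW\in\Gr$.
\end{proof}

\section{$m$-function}

Let $q$ satisfy (\ref{lam}), and put $r^2=\max(-\lambda_0,\lambda_1)$ and
$\Omega=\{z;\ z^2\notin J\}$. For $q\in\Q_r$ one can take $J=[-r^2,r^2]$.

\begin{lemma}\label{lm}
The $m$-function extends to a real holomorphic function on $\Omega$. It satisfies
$\Im m>0$ on $\Omega\cap\C_+$, $m(z)\neq m(-z)$ on $\Omega$, and
$m(z)=z+O(z^{-1})$ at $\infty$.
\end{lemma}

\begin{proof}
By the variational principle the Dirichlet operators on $\R_\pm$ have no spectrum
below $\lambda_0$. So $m$ is holomorphic on $\Omega\cap\R$. There $m(z)\ne m(-z)$,
because $-z^2$ is not an eigenvalue of $L_q$. Lemma \ref{lrefl} in the Appendix
continues $m$ across $\Omega\cap i\R$. We have $\Im m>0$ on $\C_+\setminus i\R$ by
(\ref{m}), hence on $\Omega\cap\C_+$ by the minimum principle. This also gives
$m(z)\neq m(-z)$ for non-real $z$.

Write $m=\sum_{k\in\mathbb Z}c_kz^k$ for $|z|>r$, with real $c_k$. Integrate
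$\Im m(Re^{i\theta})\geq0$ over $(0,\pi)$ against
$k\sin\theta\pm\sin k\theta\ge0$. This gives
\[
|c_kR^k-c_{-k}R^{-k}|\le k(c_1R-c_{-1}R^{-1})\qquad(k\ge1,\ R>r).
\]
Hence $c_k=0$ for $k\ge2$. Finally $c_1=1$ and $c_0=0$ by (A).
\end{proof}

Thus $m_e$ and $m_o$ are holomorphic on $(\C\cup\{\infty\})\setminus J$, and $m_o$
has no zeros there. On $H_+(\partial\D_{s^2})$ write $T(b)\psi=\p_+(b\psi)$.

\begin{lemma}\label{lW}
$W_m\in\Gr_{\mathrm{real}}$ for $s>r$. If $f=\varphi(z^2)+\psi(z^2)m\in W_m$,
then $\psi=T(1/m_o)(\p_+f)_o$.
\end{lemma}

\begin{proof}
We have $(\p_+f)_e=\varphi+T(m_e)\psi$ and $(\p_+f)_o=T(m_o)\psi$. Multiplication
by $m_o^{\pm1}$ preserves $H_-$, so $T(1/m_o)$ is the inverse of $T(m_o)$. Hence
$(\varphi,\psi)\mapsto\p_+f$ is an isomorphism onto $H_+$. It follows that $W_m$
is closed and that $\p_+:W_m\to H_+$ is bijective. Clearly $W_m$ is real and
$z^2$-invariant.
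\end{proof}

\section{KdV flow}

In this section $q\in\Q_r$, $m$ is its $m$-function, and $s>r$.

\subsection{Non-vanishing of the $\tau$-function}

\begin{lemma}\label{key}
Let $\varphi,\psi$ be real entire functions and $f(z)=\varphi(z^2)+\psi(z^2)m(z)$.
Define a holomorphic function $F$ on $\C\setminus J$ by
\[
F(z^2)=-\frac{f(z)f(-z)}{m(z)-m(-z)} .
\]
If $f(z)f(-z)=O(z^2)$ at $\infty$, then $\Im F\ge0$ on $\C_+$.
\end{lemma}

\begin{proof}
The functions $n_1(\lambda)=m(\sqrt\lambda)$ and $n_2(\lambda)=-m(-\sqrt\lambda)$
map $\C_+$ into $\C_+$. With $v={}^t(\varphi,\psi)$ we have
\[
F=\frac{(\psi n_1+\varphi)(\psi n_2-\varphi)}{n_1+n_2}={}^tv\,Mv,\qquad
M=\frac1{n_1+n_2}\begin{pmatrix}-1&\frac{n_2-n_1}2\\[2pt]
\frac{n_2-n_1}2&n_1n_2\end{pmatrix}.
\]
For the constant real vectors ${}^t(1,0)$ and ${}^t(c,1)$, the quadratic form of
$M$ equals
\[
-(n_1+n_2)^{-1}\qquad\text{and}\qquad\bigl((n_1+c)^{-1}+(n_2-c)^{-1}\bigr)^{-1},
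\]
and both have positive imaginary part. So $M$, a form of the classical Weyl
matrix, is a symmetric matrix Herglotz function. Let $\rho$ be its representing
measure, whose values are real non-negative definite matrices. For any $R>0$
\[
M(\lambda)=\int_{[-R,R]}\frac{\rho(d\xi)}{\xi-\lambda}+M_R(\lambda),
\]
where $M_R$ extends holomorphically across $(-R,R)$ and is real on this interval.
The quotients $(v_i(\lambda)v_j(\lambda)-v_i(\xi)v_j(\xi))/(\xi-\lambda)$ are real
entire functions of $\lambda$. Therefore
\[
F(\lambda)=\int_{[-R,R]}\frac{{}^tv(\xi)\rho(d\xi)v(\xi)}{\xi-\lambda}+F_R(\lambda),
\]
where $F_R$ has the same property as $M_R$. The measure in this integral is
non-negative. Hence $\liminf\Im F(\lambda)\ge0$ as $\lambda\in\C_+$ tends to any
real point.

By assumption $F=O(|\lambda|^{1/2})$ at $\infty$. So for $\varepsilon>0$ the
harmonic function $\Im F+\varepsilon\Re\bigl((-i\lambda)^{3/4}\bigr)$ on $\C_+$
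tends to $+\infty$ at $\infty$. It is non-negative by the minimum principle. Let
$\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{pz}
Let $g\in\Ginf$. Let $u\neq0$ be a real element of $gW_m$ such that $\p_+u$ is a
polynomial of degree $\le1$ or zero. Then:
\begin{itemize}
\item[(i)] $u=g\cdot(\varphi(z^2)+\psi(z^2)m)$ with entire $\varphi,\psi$. In
particular $u$ is holomorphic on $\{|z|>r\}$.
\item[(ii)] $\p_+u\ne0$.
\item[(iii)] $u(z)\neq0$ if $|z|>r$ and $z\notin\R\cup i\R$.
\item[(iv)] If $\p_+u$ is constant, then $u(z)\ne0$ also for real $z>r$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $g=e^{h_e(z^2)}e^{zh_o(z^2)}$. The first factor maps $W_m$ onto itself and
can be absorbed in $\varphi,\psi$. So we may assume $g(z)g(-z)=1$.

Let $f=u/g=\varphi(z^2)+\psi(z^2)m$. Then $\psi=f_o/m_o$ and
$\varphi=f_e-m_e\psi$. As $u$ extends holomorphically to $\{|z|>s\}$, these
formulas show that $\varphi,\psi$ are $L^2$ boundary values of holomorphic
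functions on $\{|\lambda|>s^2\}$. Their Laurent series have no negative powers,
because $\varphi,\psi\in H_+$. So $\varphi,\psi$ are entire, which is (i). They
are also real.

Since $f(z)f(-z)=u(z)u(-z)=O(z^2)$, Lemma \ref{key} applies. Write
$u=cz^k(1+O(z^{-1}))$ with real $c\ne0$ and $k\le1$. Then
\[
F(z^2)=\tfrac12(-1)^{k+1}c^2z^{2k-1}\bigl(1+O(z^{-1})\bigr).
\]
If $k\le-1$, the imaginary part of this function takes both signs in the first
quadrant, contrary to Lemma \ref{key}. This proves (ii).

As $F$ is not constant, $\Im F>0$ on $\C_+$. Thus $u(z)u(-z)\neq0$ in the first
quadrant, and (iii) follows because $u$ is real. If $k=0$, then $F$ is real and
strictly increasing on $(r^2,\infty)$ and tends to $0$. So $F<0$ there, which
gives (iv).
\end{proof}

The space $gW_m\cap H_-$ is spanned by its real elements, since it contains
$(u+\overline u)/2$ and $(u-\overline u)/2i$ together with $u$. By (ii) it is
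$\{0\}$. Lemma \ref{ltau} now gives
\begin{equation}\label{nv}
gW_m\in\Gr_{\mathrm{real}},\qquad\tau_{W_m}(g)>0\qquad\text{for all }g=e^h\in\Ginf ,
\end{equation}
the sign being fixed by continuity along $e^{th}$, $0\le t\le1$.

\subsection{Weyl functions of the transformed potential}

Fix $g\in\Ginf$ and put $\widetilde q=K(g)q$. By (\ref{nv}) and (\ref{coc}),
Lemma \ref{lBA} applies to $gW_m$, and $\widetilde q=q_{gW_m}$ is real and smooth.
Let $u(x,\cdot)$ be the normalized element of $e_xgW_m$, and set
\[
w=zu-u'\in e_xgW_m,\qquad f=e^{-xz}u,\qquad n=\frac wu=-\frac{f'}f .
\]
By Proposition \ref{pz}(i), $u(x,\cdot)$ is the normalized element for every
radius $s>r$. Hence $\widetilde q$ does not depend on $s$.

\begin{proposition}\label{pw}
$\widetilde q\in\Q_r$, and its $m$-function is $n(0,z)$.
\end{proposition}

\begin{proof}
First let $z>s$ be real. By Proposition \ref{pz}(iv), $f(\cdot,z)$ is a real
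solution of $L_{\widetilde q}f=-z^2f$ without zeros. The usual consequences follow.
Let $y$ be a real solution with $fy'-f'y=1$. Then
$(\arctan(y/f))'=(f^2+y^2)^{-1}$ is integrable on $\R$. By the Cauchy--Schwarz
inequality $f^2+y^2$ is integrable on neither half-line, so $\pm\infty$ are of
limit point type. Also $n'=n^2-\widetilde q-z^2$ gives
\[
\int\bigl(|\chi'|^2+(\widetilde q+z^2)|\chi|^2\bigr)dx=\int|\chi'+n\chi|^2dx\ge0
\qquad(\chi\in C_0^\infty(\R)).
\]
Hence $\spec L_{\widetilde q}\subset[-s^2,\infty)$.

Next let $|z|>s$ and $z\notin\R\cup i\R$. Apply Proposition \ref{pz}(iii) to $u$
and to $w-cu$ for every $c\in\R$. It shows that $n(x,z)$ is finite and never
real. Since $n=z+O(z^{-1})$, connectedness gives $\Im n(x,z)>0$ in both upper
quadrants. The Schr\"odinger equation yields
\[
\bigl(|f|^2\Im n\bigr)'=-\Im(z^2)\,|f|^2 ,
\]
and the function differentiated here is positive for all $x$. Therefore
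$f\in L^2(\R_+)$ in the first quadrant, where $\Im z^2>0$, and $f\in L^2(\R_-)$ in
the second quadrant, where $\Im z^2<0$. Together with complex conjugation, this
says that $n(0,z)$ is the function (\ref{m}) for $\widetilde q$.

Since $n(0,\cdot)$ is meromorphic on $\{|z|>s\}$, its boundary values from the two
sides of $i\R$ agree a.e. This is (\ref{refl}) on $(s^2,\infty)$. So
$\widetilde q\in\Q_s$ for every $s>r$, that is, $\widetilde q\in\Q_r$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

The first sentence of the theorem is contained in \S4.1 and \S4.2. Write $u_0$,
$w_0$, $n_0$ for $u$, $w$, $n$ at $x=0$.

Let $g=1$. Then $u_0=1$, and $w_0$ is the unique element of $W_m$ in $z+H_-$,
namely $m$. So $K(1)q$ and $q$ have the same $m$-function, and $K(1)q=q$ by (B).
Consequently $(K(e^{tz})q)(x)=(K(1)q)(x+t)=q(x+t)$. The KdV equation follows from
(\ref{nv}) and Lemma \ref{lBA}(ii).

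Finally let $g=g_2$, so that $n_0$ is the $m$-function of $K(g_2)q$. The functions
$u_0,w_0\in g_2W_m$ are bounded on $\partial\D_s$ by Proposition \ref{pz}(i), and
$g_2W_m$ is closed and $z^2$-invariant. Hence
\[
u_0W_{n_0}=\{\varphi(z^2)u_0+\psi(z^2)w_0;\ \varphi,\psi\in H_+(\partial\D_{s^2})\}
\subset g_2W_m .
\]
Let $v=1+b(x)z^{-1}+\cdots$ be the normalized element of $e_xg_1W_{n_0}$. Then
$u_0v$ is the normalized element of $e_xg_1g_2W_m$. Its coefficient of $z^{-1}$ is
$b(x)$ plus a constant. By Lemma \ref{lBA}(i),
\[
K(g_1g_2)q=-2b'=K(g_1)K(g_2)q .
\]
This completes the proof. \qed

\begin{remark}
Every $g\in\Gre$ is, up to sign, a limit of elements of $\Ginf$. So (\ref{nv})
also gives $W_m\in\Gr_+$.
\end{remark}

\section{Proof of Theorem \ref{t3}}

Take $s$ with $C'\subset\D_{s^2}$. We factor $R_{W_m}(g)$ through $L^2(C)$. For
$p\in H_+$ write $p+A_{W_m}p=\varphi(z^2)+\psi(z^2)m$. By Lemma \ref{lW} and
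Cauchy's theorem, the restriction of $\psi$ to $C$ is
\[
(Yp)(\mu)=\frac1{2\pi i}\int_{C'}
\frac{p_o(\lambda')}{(\lambda'-\mu)\,m_o(\lambda')}\,d\lambda' ,
\]
and $Y:H_+\to L^2(C)$ is bounded. The operator $g^{-1}\p_+g-\p_+$ annihilates
$H_+$ and equals $g^{-1}\p_+g$ on $H_-$. Applying it to $p+A_{W_m}p$, and writing
$\p_+$ as a Cauchy integral in $\lambda=z^2$, we get
\begin{equation}\label{RX}
(R_{W_m}(g)p)(z)=\frac1{2\pi i}\int_{|\lambda|=s^2}X_m(z,\lambda)\psi(\lambda)\,d\lambda ,
\end{equation}
where
\[
X_m(z,\lambda)=\frac{\widehat g(z)\bigl((gm)_e(\lambda)+z(gm)_o(\lambda)\bigr)
-m_e(\lambda)-zm_o(\lambda)}{\lambda-z^2}.
\]
The numerator vanishes on $\lambda=z^2$, so $X_m$ is holomorphic on
$\C\times(\C\setminus J)$. Thus the contour in (\ref{RX}) can be moved to $C$.
After that $m$ can be replaced by $\widetilde m$, since $X_\delta$ is holomorphic
in $\lambda$ inside $C'$.

Hence $R_{W_m}(g)=XY$, where $X:L^2(C)\to H_+$ has the kernel $X_{\widetilde m}$
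with respect to $d\lambda/2\pi i$. This kernel is entire in $z$. Its Taylor
expansion writes $X$ as a sum of rank one operators with summable norms, so $X$ is
of trace class. Therefore $\tau_{W_m}(g)=\det(I+XY)=\det(I+YX)$.

The odd component of $X_{\widetilde m}(\cdot,\lambda)$ at the point $\lambda'$ is
$M_g(\lambda',\lambda)-\widetilde m_o(\lambda)/(\lambda-\lambda')$. So $YX$ has the
kernel
\[
N_g(\mu,\lambda)-\frac{\widetilde m_o(\lambda)}{2\pi i}\int_{C'}
\frac{d\lambda'}{(\lambda'-\mu)(\lambda-\lambda')\,m_o(\lambda')}
\qquad(\mu,\lambda\in C).
\]
The last integrand is holomorphic outside $C'$ and is $O(\lambda'^{-2})$, so the
integral is $0$. Thus $YX=N_m(g)$.

Any two admissible discs $\D_{s^2}$ contain a common pair of curves $C,C'$. So the
formula just proved shows that $\tau_{W_m}(g)$ is independent of $s>r$, and the
initial choice of $s$ was no restriction. \qed

\section{Appendix: reflectionless Herglotz functions}

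The following fact, used in Lemma \ref{lm}, is well known. The proof by means of
$\log(m_++m_-)$ is the standard one, see \cite{hmr}.

\begin{lemma}\label{lrefl}
If (\ref{refl}) holds a.e.\ on an open interval $S$, then the function equal to
$m_+$ on $\C_+$ and to $-m_-$ on $\C_-$ extends holomorphically across $S$.
\end{lemma}

\begin{proof}
The boundary values of $G=m_++m_-$ are non-zero a.e., and they are purely
imaginary a.e.\ on $S$. So the bounded harmonic function $\arg G$ on $\C_+$ has
boundary value $\pi/2$ a.e.\ on $S$. By the Poisson formula and the reflection
principle, $\log G$ continues holomorphically across $S$.

Since $0\le\Im m_\pm\le\Im G$, the representing measures of $m_\pm$ have locally
bounded densities on $S$. The Cauchy transform of an $L^2$ function has boundary
values in the $L^2$ sense. Hence $m_+(\cdot+i\varepsilon)$ and
$-m_-(\cdot-i\varepsilon)$ converge in $L^2_{loc}(S)$ as $\varepsilon\downarrow0$.
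The limits agree by (\ref{refl}), and Morera's theorem applies.
\end{proof}

\end{document}
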